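# Exact results for the optical absorption of strongly correlated electrons in a Peierls-distorted chain at arbitrary filling and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the optical absorption across the Mott gap for the Harris-Lange chain, the strong-coupling limit of the Hubbard chain, at any density of holes and double occupancies. Temperature, magnetic field, and lattice distortion $\delta$ are arbitrary. The spin and charge sequences can be averaged exactly, and the current correlation function becomes a rapidly convergent sum of Fourier coefficients of Fredholm determinants. The known result for the half-filled insulator is the limit of zero carrier density.

We determine the long-time behavior at positive temperatures, with an error bound that is uniform in the carrier density. Without carriers the absorption diverges logarithmically at $\omega=U$ and, for $\delta>0$, at $\omega=U\pm W(1+\delta)/2$, where $W$ is the band-width. Any positive carrier density turns these divergences into finite square-root cusps, whose amplitudes we give explicitly. For dilute carriers in the undistorted chain the shape of the central peak is an elementary function.

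PACS: 71.10.Fd, 78.20.Bh

## I. Introduction

The absorption across the Mott gap of a Hubbard chain is well understood when no charge carriers are present. For a large interaction $U$ and disordered spins it was calculated by Lyo and Gallinar (1977). Gebhard, Bott, Scheidler, Thomas, and Koch (1997a) solved this "hot-spin" problem for the Harris-Lange model with a Peierls distortion and a nearest-neighbor interaction. They traced the logarithmic divergence at $\omega=U$ to the parallel Hubbard bands. Later work addressed the ground state of the insulator (Gebhard *et al.* 1997b); (Jeckelmann, Gebhard, and Essler 2000); (Controzzi, Essler, and Tsvelik 2001).

Less is known once carriers are introduced by doping, heating, or optical pumping. For the doped ground state there are studies of the threshold behavior (Carmelo, Peres, and Sacramento 2000); (Veness and Essler 2016). Spectra at finite temperatures have been obtained numerically (Karrasch, Kennes, and Moore 2014); (Jin *et al.* 2015). At $U=\infty$ there are exact results for the Drude weight (Liu *et al.* 2026) and for several dynamical correlation functions (Izergin, Pronko, and Abarenkova 1998); (Gamayun, Hutsalyuk, Pozsgay, and Zvonarev 2023). That model has no upper Hubbard band, and hence no interband absorption. To our knowledge the interband spectrum has not been obtained exactly at any positive carrier density.

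In this article we obtain it for the dimerized Harris-Lange model. Our use of a counting phase follows the work on $U=\infty$, in particular Gamayun *et al.* (2023). The new element is the sequence of holes and double occupancies, into which the photon inserts a pair. The order of this sequence is conserved, so the pair can only recombine if almost no net number of carriers has crossed its position in the meantime. This constraint changes the singularities of the spectrum.

Section II introduces the model and the ensemble. Section III derives the exact correlation function, eqs. (10) and (12). Section IV gives its long-time form, eq. (15), and the line shapes, eqs. (19) and (22). Section V summarizes. Checks and error estimates are collected in the appendices.

## II. Strongly correlated chain with mobile carriers

### A. Harris-Lange model

To leading order in $t/U$ only those hopping processes survive which conserve the number $\hat D$ of double occupancies (Harris and Lange 1967). On an open chain of $L$ sites ($\hbar=1$),

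$$
\hat H=\hat T+U\hat D,\qquad 
\hat T=-\sum_{l,\sigma}t_l\left[1-(\hat n_{l,-\sigma}-\hat n_{l+1,-\sigma})^2\right]\left(\hat c^+_{l,\sigma}\hat c_{l+1,\sigma}+{\rm h.c.}\right). \tag{1}
$$

Here $t_l=t(1+(-1)^l\delta)$ with $0\le\delta<1$, and the band-width is $W=4t$.

We build basis states by applying, in the order of the sites, one of the operators $1$, $\hat c^+_{l,\uparrow}$, $\hat c^+_{l,\downarrow}$, $(-1)^l\hat c^+_{l,\uparrow}\hat c^+_{l,\downarrow}$. The local states are written $\circ,\uparrow,\downarrow,\bullet$, and we call $\circ$ and $\bullet$ *carriers*. A basis state is specified by the carrier positions, the *charge sequence* of the letters $\circ,\bullet$, and the *spin sequence* of the letters $\uparrow,\downarrow$.

In this basis $\hat T$ exchanges a carrier with a neighboring spin, always with amplitude $-t_l$. It therefore leaves both sequences unchanged and acts on the positions as a Hamiltonian of spinless fermions (Aligia and Arrachea 1994); (de Boer, Korepin, and Schadschneider 1995),

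$$
\hat T=\sum_{x,x'}h_{xx'}\hat f^+_x\hat f_{x'},\qquad h_{l,l+1}=h_{l+1,l}=-t_l . \tag{2}
$$

On the infinite chain $h$ has the bands $[E_1,E_2]$ and $[E_3,E_4]$, with $E_4=-E_1=2t$ and $E_3=-E_2=2t\delta$.

### B. Ensemble

The number of sites of each of the four types is conserved. We consider the states

$$
\hat\rho\propto z_\circ^{\hat N_\circ}z_\bullet^{\hat N_\bullet}z_\uparrow^{\hat N_\uparrow}z_\downarrow^{\hat N_\downarrow}\,e^{-\beta\hat T}. \tag{3}
$$

Thermal equilibrium at any chemical potential and magnetic field corresponds to $z_\circ z_\bullet/(z_\uparrow z_\downarrow)=e^{-\beta U}$. Larger values of this ratio describe photodoped states, whose factorized structure was studied by Murakami *et al.* (2023).

In the state (3) the letters of both sequences are independent random variables. Summing over them shows that the carriers form a Fermi gas with

$$
n(E)=\frac{1}{1+e^{\beta E}/\zeta},\qquad \zeta=\frac{z_\circ+z_\bullet}{z_\uparrow+z_\downarrow}. \tag{4}
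$$

We write $n=n(h)$ and $\bar n=1-n$. The sequences will enter only through

$$
w_C=\frac{z_\circ z_\bullet}{(z_\circ+z_\bullet)^2},\qquad w_S=\frac{z_\uparrow z_\downarrow}{(z_\uparrow+z_\downarrow)^2}>0 .
$$

Both are at most $1/4$. Pure hole doping means $w_C=0$, half filling means $w_C=1/4$, and zero field means $w_S=1/4$. The case solved by Gebhard *et al.* (1997a) is $\zeta=0$, $w_S=1/4$.

### C. Current operator and optical conductivity

Let $a$ be the lattice constant and $\eta$ the relative change of the bond lengths. The current operator is $\hat\jmath=-iea\sum_{l,\sigma}\gamma_l(\hat c^+_{l+1,\sigma}\hat c_{l,\sigma}-{\rm h.c.})$, where

$$
\gamma_l=t_l\,(1+(-1)^l\eta)=t\,[b_0+(-1)^lb_1],\qquad b_0=1+\delta\eta,\quad b_1=\delta+\eta .
$$

In our basis, the part which raises $\hat D$ by one is

$$
\hat\jmath_+=iea\sum_l(-1)^l\gamma_l\hat B^+_l,\qquad 
\hat B_l^+=\big(|\circ\bullet\rangle+|\bullet\circ\rangle\big)\big(\langle\uparrow\downarrow|-\langle\downarrow\uparrow|\big)_{l,l+1}. \tag{5}
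$$

With $\hat\jmath_-=(\hat\jmath_+)^+$ we define

$$
C(\tau)=\lim_{L\to\infty}\frac{\langle\hat\jmath_-(\tau)\hat\jmath_+\rangle}{Le^2a^2},\qquad 
S(\omega)=\frac1\pi\,{\rm Re}\int_0^\infty d\tau\,e^{i\omega\tau}C(\tau).
$$

The resonant interband part of the reduced conductivity, $\sigma_{\rm red}=\omega\,{\rm Re}\,\sigma/({\cal N}_\perp ae^2W)$ for ${\cal N}_\perp$ chains per unit area, is

$$
\sigma_{\rm red}(\omega)=\frac{\pi}{W}\left[1-\frac{z_\circ z_\bullet}{z_\uparrow z_\downarrow}e^{-\beta(\omega-U)}\right]S(\omega). \tag{6}
$$

The second term is stimulated emission. Its prefactor is the ratio of the weights (3) of the two states connected by $\hat\jmath_+$.

## III. Exact current correlation function

### A. Average over the spin and charge sequences

Let $\hat N_l=\sum_{x<l}\hat f^+_x\hat f_x$ count the carriers to the left of site $l$. Then

$$
\hat B_r^+=\sum_k\hat f_r^+\hat f^+_{r+1}\,\delta_{\hat N_r,k}\otimes\hat{\cal I}_k\otimes\hat{\cal R}_{r-1-k}. \tag{7}
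$$

Here $\hat{\cal I}_k$ inserts $\circ\bullet+\bullet\circ$ behind the $k$-th letter of the charge sequence. The operator $\hat{\cal R}_k$ contracts the letters $k+1$ and $k+2$ of the spin sequence with $\langle\uparrow\downarrow|-\langle\downarrow\uparrow|$.

Consider independent letters of two kinds whose probabilities have the product $w$. The probability that $|m|\geq1$ consecutive letters alternate is

$$
\alpha_m(w)=\begin{cases}2w^{|m|/2}, & m\ \text{even},\\ w^{(|m|-1)/2}, & m\ \text{odd}.\end{cases}
$$

We extend this by $\alpha_0=2$, and note that $\alpha_m\le2^{1-|m|}$.

Inserting a pair of unlike letters at two positions a distance $m$ apart gives the same sequence only if the $|m|$ letters in between alternate. For $m\neq0$ these letters also fix the two pairs. Removing a pair of unlike letters at two positions a distance $j$ apart gives the same sequence only if all $|j|+2$ letters involved alternate. The two singlet signs then multiply to $(-1)^j$. Since $\alpha_{|j|+2}=w\alpha_j$, we obtain

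$$
\langle\hat{\cal I}^+_{k+m}\hat{\cal I}_k\rangle=\alpha_m(w_C),\qquad 
\langle\hat{\cal R}^+_{k+j}\hat{\cal R}_k\rangle=(-1)^jw_S\,\alpha_j(w_S). \tag{8}
$$

Neither average depends on $k$ or on the length of the sequence.

We now use (7) in $\langle\hat B_l(\tau)\hat B_r^+\rangle$. If the two insertion points in the charge sequence differ by $m$, those in the spin sequence differ by $l-r-m$. The value of $m$ is selected by a counting phase,

$$
G_m(l,r;\tau)=\int_{-\pi}^{\pi}\frac{d\lambda}{2\pi}e^{-i\lambda m}G(\lambda),\qquad 
G(\lambda)=\big\langle\hat f_{l+1}(\tau)\hat f_l(\tau)\,e^{i\lambda\hat N_l(\tau)}e^{-i\lambda\hat N_r}\hat f_r^+\hat f^+_{r+1}\big\rangle . \tag{9}
$$

This average is taken in the Fermi gas (4), and $|G_m|\le1$. The signs in (5) and (8) combine to $(-1)^m$. Averaging over the two sublattices gives

$$
\boxed{\,C(\tau)=\frac{w_S}{2}\,e^{-iU\tau}\sum_{r=0,1}\ \sum_{l,m=-\infty}^{\infty}\gamma_l\gamma_r\,(-1)^m\alpha_m(w_C)\,\alpha_{l-r-m}(w_S)\,G_m(l,r;\tau).\,} \tag{10}
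$$

The sums converge exponentially, uniformly in $\tau$. The thermodynamic limit is justified below.

### B. Fredholm determinant

Let $P_l$ project onto the sites $x<l$, and let $u=e^{ih\tau}$. The product of the two exponentials in (9) is the second quantization of the one-particle unitary operator

$$
1+Y=e^{i\lambda uP_lu^+}e^{-i\lambda P_r},\qquad 
Y=(e^{i\lambda}-1)\,Q\,e^{-i\lambda P_r},\qquad Q=uP_lu^+-P_r . \tag{11}
$$

Put $|\phi_i\rangle=u|l+i-1\rangle$ and $|\psi_j\rangle=|r+j-1\rangle$ for $i,j=1,2$.

We move the exponentials through the two creation operators, which replaces $\psi_j$ by $(1+Y)\psi_j$. They then combine with the density matrix into the second quantization of $(1+Y)n/\bar n$. The trace formula for such operators (Klich 2003) and Wick's theorem give

$$
\boxed{\,G(\lambda)=\det(1+Yn)\ \det_{i,j=1,2}\big\langle\phi_i\big|\,\bar n\,(1+Yn)^{-1}(1+Y)\,\big|\psi_j\big\rangle .\,} \tag{12}
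$$

We have used $1+(1+Y)n/\bar n=(1+Yn)/\bar n$. An equivalent form without an inverse is

$$
G(\lambda)=\sum_{x_1,x_2\in\{0,1\}}(-1)^{x_1+x_2}\det\Big[1+Yn+\sum_{j=1,2}x_j(1+Y)|\psi_j\rangle\langle\phi_j|\bar n\Big]. \tag{13}
$$

By continuity, (13) holds for all $0\le n\le1$, including a Fermi sea.

To take $L\to\infty$ we write

$$
Q=Q_0+P_l-P_r,\qquad Q_0=\int_0^\tau ds\,e^{ihs}{\cal J}e^{-ihs},\qquad {\cal J}=i[h,P_l]. \tag{14}
$$

The bond current ${\cal J}$ has rank two. When the ends of the chain recede from $l$ and $r$, the operators $e^{ihs}$ and $n$ converge strongly. Hence $Q$ and $Y$ converge in trace norm, and the determinants in (13) tend to Fredholm determinants on $\ell^2(\mathbb Z)$. Because $|G_m|\le1$ and the weights are summable, dominated convergence proves (10).

For $\delta=0$ the kernel is built from Bessel functions,

$$
(uP_lu^+)_{xx'}=(-i)^{x-x'}\sum_{s\ge1}J_{x-l+s}(2t\tau)\,J_{x'-l+s}(2t\tau).
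$$

Equations (10) and (12) solve the problem for all states (3). Appendix A recovers the result for the insulator and checks the sum rule.

### C. Correlated spins

The independence of the spins was used only in (8). Let the spin sequence instead be in any translation invariant state, independent of the carriers. Then $w_S\alpha_j(w_S)$ in (10) is replaced by the bounded static function $(-1)^j\langle\hat{\cal R}^+_{k+j}\hat{\cal R}_k\rangle$. In this case we define $C(\tau)$ as the sum over $l$ of the correlation functions of the infinite chain.

Appendix C shows that this sum still converges exponentially at each $\tau$ for every positive carrier density. In particular, the representation covers the Ogata-Shiba ground state of the doped chain (Ogata and Shiba 1990), where the only further input is a static correlation function of the Heisenberg chain. In the rest of the main text we use the states (3).

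## IV. Optical absorption

### A. Long-time behavior

From now on $\beta<\infty$. We abbreviate $n_j=n(E_j)$ and $\bar n_j=1-n_j$. The largest occupation, $\nu=n_1$, measures the carrier density. The variance of the net number of carriers that cross a bond grows at the rate

$$
\Gamma=\frac1\pi\int_{\rm bands}dE\;n(E)\bar n(E)=\frac{n_1-n_2+n_3-n_4}{\pi\beta}.
$$

With the modified Bessel functions $I_m$ we introduce

$$
\tilde\alpha(q;w)=\sum_m\alpha_m(w)e^{iqm}=\frac{2(1-w)(1+w+\cos q)}{1-2w\cos2q+w^2},
$$

$$
\Lambda_q(y)=\tilde\alpha(q;w_S)\sum_m\alpha_m(w_C)\cos\big(m(q+\pi)\big)\,e^{-y}I_m(y).
$$

Five frequencies occur, $\Omega\in\{0,\pm\Omega_+,\pm\Omega_-\}$ with $\Omega_\pm=W(1\pm\delta)/2$. They are the sums of two different band-edge energies. In appendix B we prove that

$$
\boxed{\,C(\tau)=e^{-iU\tau}\Big[\frac{w_S\,t}{\pi(1-\delta^2)\,\tau}\sum_\Omega A_\Omega(\Gamma\tau)\,e^{-i\Omega\tau}+\varrho(\tau)\Big]\,} \tag{15}
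$$

with the amplitudes

$$
\begin{aligned}
A_0&=\bar n_1\bar n_4\,(b_0^2\Lambda_\pi+b_1^2\Lambda_0)+\delta\,\bar n_2\bar n_3\,(b_0^2\Lambda_0+b_1^2\Lambda_\pi),\\
A_{-\Omega_+}&=\tfrac12\sqrt\delta\,(b_0-b_1)^2\,\bar n_1\bar n_2\,\Lambda_{\pi/2},&
A_{\Omega_+}&=\tfrac12\sqrt\delta\,(b_0-b_1)^2\,\bar n_3\bar n_4\,\Lambda_{\pi/2},\\
A_{-\Omega_-}&=-\tfrac i2\sqrt\delta\,(b_0+b_1)^2\,\bar n_1\bar n_3\,\Lambda_{\pi/2},&
A_{\Omega_-}&=\tfrac i2\sqrt\delta\,(b_0+b_1)^2\,\bar n_2\bar n_4\,\Lambda_{\pi/2}.
\end{aligned} \tag{16}
$$

For $t\tau\ge1$ and $0\le\nu\le\nu_0<1$ the remainder obeys

$$
|\varrho(\tau)|\le Kt^2\left[(t\tau)^{-2}+\nu\,(t\tau)^{-1/2}(1+\nu t\tau)^{-3/2}\right], \tag{17}
$$

where $K$ depends only on $\beta t$, $\delta$, $\eta$, and $\nu_0$.

The factor $1/\tau$ is the return amplitude of two fermions at the band edges, and the factors $\bar n_j$ describe Pauli blocking. The factor $e^{-y}I_m(y)$ is the probability for a net number $m$ of crossings. It is familiar from the semiclassical theory of gapped chains (Damle and Sachdev 2005). Here it is derived microscopically.

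For fixed $\nu>0$ we use $e^{-y}I_m(y)=(2\pi y)^{-1/2}+O((1+m^2)y^{-3/2})$. Let $\bar A_\Omega$ be the amplitudes (16) with $\Lambda_q$ replaced by $\tilde\alpha(q;w_S)\,\tilde\alpha(q+\pi;w_C)$. Then

$$
C(\tau)=\frac{w_S\,t}{\pi(1-\delta^2)\sqrt{2\pi\Gamma}}\ \tau^{-3/2}\sum_\Omega\bar A_\Omega\,e^{-i(U+\Omega)\tau}+O(\tau^{-2}). \tag{18}
$$

Thus $C$ is integrable, and **$S(\omega)$ is bounded and continuous at every positive carrier density**.

The singularities follow from $\int_0^\infty d\tau\,(e^{i\epsilon\tau}-1)\tau^{-3/2}=-\sqrt{2\pi|\epsilon|}\,(1-i\,{\rm sgn}\,\epsilon)$. Near each of the five frequencies,

$$
\boxed{\,S(U+\Omega+\epsilon)=S(U+\Omega)-\frac{w_S\,t}{\pi^2(1-\delta^2)}\sqrt{\frac{|\epsilon|}{\Gamma}}\ {\rm Re}\big[\bar A_\Omega(1-i\,{\rm sgn}\,\epsilon)\big]+O\big(|\epsilon|\ln(W/|\epsilon|)\big).\,} \tag{19}
$$

The error term comes from the $O(\tau^{-2})$ remainder. Short times and the terms with the other four frequencies give smooth contributions.

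### B. Translational invariant case

We set $\delta=\eta=0$ and $w_S=1/4$. Only $\Omega=0$ remains, and

$$
e^{iU\tau}C(\tau)=\frac{t\,\bar n_1\bar n_4}{6\pi\tau}\int_{-\pi}^{\pi}\frac{d\lambda}{2\pi}\,\tilde\alpha(\lambda;w_C)\,e^{-\Gamma\tau(1-\cos\lambda)}+\varrho(\tau). \tag{20}
$$

#### 1. Finite carrier density

The absorption has a symmetric cusp at $\omega=U$,

$$
\frac\pi W\big[S(U+\epsilon)-S(U)\big]\simeq-\frac{\bar n_1\bar n_4}{12\pi}\,\frac{2+w_C}{1-w_C}\sqrt{\frac{|\epsilon|}{\Gamma}}\,.
$$

For example, the infinite-temperature state with equal weights has $n=1/2$, $w_C=1/4$, and $\Gamma=t/\pi$. There

$$
C(\tau)=\frac{t^2\,e^{-iU\tau}}{4\sqrt2\,\pi\,(t\tau)^{3/2}}+O(\tau^{-2}).
$$

#### 2. Dilute carriers

At $\nu=0$ the result of Gebhard *et al.* (1997a) gives (see appendix A)

$$
\sigma_{\rm red}(U+\epsilon)=\frac1{12\pi}\Big[\ln\frac{4W}{|\epsilon|}+c_0\Big]+o(1),\qquad c_0=\sqrt8\arctan\sqrt8-1 . \tag{21}
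$$

We now let $\nu\to0$ at fixed $\beta$, $w_C$, and $X=\epsilon/\Gamma$. At each fixed $\tau$, both $C$ and $\varrho$ tend to their values for $\nu=0$, because (13) is continuous in $n$. The second term in (17) has an integral of order $\sqrt\nu$, and the first is integrable and independent of $\nu$. Hence the remainder and the times $t\tau<1$ contribute the same constant to $S$ as they do for $\nu=0$. The factor $\bar n_1\bar n_4$ and the bracket in (6) are $1+O(\nu)$. They can be dropped because $\nu\ln\nu\to0$.

In the first term of (20) we use ${\rm Re}\int_1^\infty d\tau\,e^{-s\tau}/\tau=-\gamma_{\rm E}-\ln|s|+O(|s|)$, with $s=\Gamma(1-\cos\lambda-iX)/t$. Compared with $\nu=0$, this replaces $-\ln|\epsilon|$ by $-\ln\Gamma+F(X)$, where

$$
F(X)=-\frac12\int_{-\pi}^{\pi}\frac{d\lambda}{2\pi}\,\tilde\alpha(\lambda;w_C)\ln|1-iX-\cos\lambda| .
$$

Define $\xi$ by $\xi+1/\xi=2(1-iX)$ and $|\xi|\le1$. Then $1-iX-\cos\lambda=(1-\xi e^{i\lambda})(1-\xi e^{-i\lambda})/(2\xi)$, so that $F={\rm Re}[\ln2\xi+\sum_{m\ge1}\alpha_m\xi^m/m]$. Summing the series, we find

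$$
\boxed{\begin{aligned}\sigma_{\rm red}(U+\Gamma X)&=\frac1{12\pi}\Big[\ln\frac{4W}{\Gamma}+c_0+F(X)\Big]+o(1),\\
F(X)&={\rm Re}\Big[\ln\frac{2\xi}{1-w_C\xi^2}+\frac{{\rm artanh}(\sqrt{w_C}\,\xi)}{\sqrt{w_C}}\Big].\end{aligned}} \tag{22}
$$

For large $|X|$ we have $F\simeq-\ln|X|$, which is the law (21). For small $|X|$ we have $F(X)-F(0)\simeq-\sqrt{|X|}\,(2+w_C)/(1-w_C)$, which is the cusp found above. A Lorentzian broadening of (21) would give a smooth maximum instead.

For pure hole doping $F={\rm Re}(\xi+\ln2\xi)$. At half filling $F(0)=\ln8$. In thermal equilibrium at half filling, $\zeta=e^{-\beta U/2}$ and $\Gamma\simeq(2/\pi\beta)\sinh(\beta W/2)\,e^{-\beta U/2}$. For $U\to\infty$ at fixed $\beta W$ the peak therefore has the height

$$
\sigma_{\rm red}(U)=\frac1{12\pi}\left[\frac{\beta U}{2}+\ln\frac{16\pi\beta W}{\sinh(\beta W/2)}+c_0\right]+o(1).
$$

### C. Dimerized Harris-Lange model

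#### 1. No carriers

For $\nu=0$ we have $\Lambda_q=2\tilde\alpha(q;w_S)$, and the amplitudes (16) are constants. Near each of the five frequencies, (15) gives

$$
S(U+\Omega+\epsilon)=\frac{w_S\,t}{\pi^2(1-\delta^2)}\Big[{\rm Re}\,A_\Omega\,\ln\frac W{|\epsilon|}-\frac\pi2\,{\rm Im}\,A_\Omega\ {\rm sgn}\,\epsilon\Big]+\text{continuous terms}.
$$

Gebhard *et al.* (1997a) found two side peaks numerically and estimated their positions as $U\pm W\sqrt\delta$ for large $\delta$. We see that they are logarithmic divergences located exactly at $U\pm W(1+\delta)/2$, for all $0<\delta<1$. This agrees with their figure 4, which shows side peaks near $U\pm0.6W$ for $\delta=0.2$ and near $U\pm0.8W$ for $\delta=0.6$. In addition, the absorption jumps at $U\pm W(1-\delta)/2$.

#### 2. Finite carrier density

Equation (19) describes all five structures. The three logarithmic peaks become finite symmetric cusps, and the two jumps become continuous with the form ${\rm sgn}(\epsilon)\sqrt{|\epsilon|}$. Their positions depend neither on the filling nor on the temperature. The coefficients of the lower and upper side cusps are in the ratio $\bar n_1\bar n_2/(\bar n_3\bar n_4)$, so Pauli blocking weakens the lower one.

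## V. Summary and Outlook

We have extended the exact interband absorption of the dimerized Harris-Lange chain from the carrier-free insulator to arbitrary filling, temperature, magnetic field, and density of double occupancies. Since the order of the carriers is conserved, the crossings of other carriers suppress the recombination of the optically created pair. The $1/\tau$ tail of the current correlation function becomes a $\tau^{-3/2}$ tail, and the logarithmic peaks become square-root cusps. For dilute carriers the crossover is set by the single rate $\Gamma$.

Three limitations remain.

1. The nearest-neighbor interaction, which Gebhard *et al.* (1997a) could include at zero density, is not treated. It makes the carriers interact.
2. The determinant representation holds at zero temperature, but the asymptotic results of section IV require $\beta<\infty$.
3. All results refer to the Harris-Lange model. In the Hubbard model the spin exchange $J\sim t^2/U$ is expected to modify the spectrum on the scale $J$, so the cusps should be visible for $J\ll|\epsilon|\ll\Gamma$.

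## Appendix A: Insulating limit and sum rule

### 1. Zero carrier density

The vectors $\psi_j$ are annihilated by $P_r$, and the vectors $\phi_i$ by $uP_lu^+$. Therefore

$$
\langle\phi_i|Y|\psi_j\rangle=0. \tag{A1}
$$

For $n=0$, eq. (12) gives $G_m=\delta_{m,0}\det\langle\phi_i|\psi_j\rangle$.

Take $\delta=\eta=0$ and $w_S=1/4$, and label the two fermion momenta by $k+q/2$ and $\pi-k+q/2$. Since $\tilde\alpha(q+\pi;1/4)=6/(5+4\cos q)$, eq. (10) yields

$$
S(\omega)=\frac12\int_{-\pi}^{\pi}\frac{dk}{2\pi}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,(2t\cos k)^2\,\frac{3}{5+4\cos q}\,\delta\big(\omega-U-W\sin k\sin(q/2)\big).
$$

This is the result of Gebhard *et al.* (1997a). With $v=|\omega-U|/W$ it reads

$$
\sigma_{\rm red}=\frac1{12\pi}\int_v^1dx\,\frac{\sqrt{x^2-v^2}}{x^2}\,p(x),\qquad p(x)=\frac{9}{(9-8x^2)\sqrt{1-x^2}} .
$$

For $v\to0$, replacing $p$ by $1$ in the integral gives $\ln(2/v)-1$. The difference tends to $\int_0^1dx\,(p-1)/x=\ln2+\sqrt8\arctan\sqrt8$. This proves (21).

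### 2. Sum rule for the doped chain

Take $\delta=\eta=0$, $w_C=0$, and $\tau=0$. In (10) only the terms $(l-r,m)=(0,0)$ and $\pm(1,1)$ survive. They give

$$
\int d\omega\,S(\omega)=4w_St^2\Big\langle(1-\hat f_0^+\hat f_0)(1-\hat f^+_1\hat f_1)-\hat f_0^+(1-\hat f_1^+\hat f_1)\hat f_2\Big\rangle .
$$

The same expression follows directly from (5). The first term comes from $\hat B_l\hat B_l^+$, which is four times the singlet projector. The second comes from $\hat B_{l\pm1}\hat B_l^+$, which moves a hole across a singlet.

## Appendix B: Proof of the long-time formula

We set $t=1$ and $d=|l-r|$. Positive constants $K$, $c$, and those implied by $O(\cdot)$ depend only on $\beta,\delta,\eta,\nu_0$. Constants $K_d$ may in addition grow polynomially with $d$. The symbols $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ denote the operator, trace, and Hilbert-Schmidt norms.

The weights in (10) are bounded by $K\,2^{-(d+|m|)/2}$, and $|G_m|\le1$. Terms with $d>\sqrt\tau$ thus contribute $O(\tau^{-2})$, both to (10) and to its approximation below. We may therefore assume $d\le\sqrt\tau$. We may also assume that $\tau$ exceeds a fixed constant, since (17) is trivial on bounded intervals. For $\nu=0$ only steps 1 and 5 are needed.

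### 1. One-particle estimates

For $|{\rm Im}\,E|\le\pi/(2\beta)$ we have $|n(E)|\le\min(1,\zeta e^{-\beta{\rm Re}E})$. Hence $n(E)/\nu$ is analytic and uniformly bounded in a fixed neighborhood of the bands. Approximating it by polynomials in $h$ gives

$$
|n_{xx'}|\le K\nu\,e^{-c|x-x'|},\qquad\|[n,P_r]\|_1\le K\nu. \tag{B1}
$$

Moreover $\nu e^{-\beta W}\le n\le\nu$, so that $c\nu\le\Gamma\le K\nu$.

The Bloch waves $\chi_E$ of $h$ can be normalized to $|\chi_E(x)|=1$. For a function $f$ of the energy,

$$
f(h)_{xx'}=\int_{\rm bands} dE\,\mu(E)f(E)\,{\rm Re}\big[\chi_E(x)\chi^*_E(x')\big],\qquad \mu(E)=\frac{|E|}{\pi\sqrt{(4-E^2)(E^2-4\delta^2)}} .
$$

Consider a bond $(x,x+1)$ with hopping $t'$, and let $t''$ be the other hopping amplitude. The eigenvalue equation gives, with $0\le\theta(E)\le\pi$,

$$
{\rm Re}\big[\chi_E(x)\chi^*_E(x+1)\big]=\cos\theta=-\frac{E^2+t'^2-t''^2}{2t'E},\qquad 2\pi t'\mu\sin\theta=1. \tag{B2}
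$$

At the band edges the waves are real:

$$
\chi_1=1,\qquad \chi_2=(1,1,-1,-1)\ \text{for}\ x=0,1,2,3\ ({\rm mod}\ 4),\qquad \chi_3=(-1)^x\chi_2,\qquad \chi_4=(-1)^x .
$$

The edges are the only stationary points of the dispersion, and they are non-degenerate. For $f=1$, $n/\nu$, or $\bar n$, the method of stationary phase gives

$$
\big(f(h)e^{-ih\tau}\big)_{xx'}=\sum_{j=1}^4\frac{\kappa_jf(E_j)\,\chi_j(x)\chi_j(x')}{\sqrt{4\pi(1-\delta^2)\tau}}\,e^{-iE_j\tau+i(-1)^j\pi/4}+O\big(K_{|x-x'|}\tau^{-3/2}\big). \tag{B3}
$$

Here $\kappa_1=\kappa_4=1$ and $\kappa_2=\kappa_3=\sqrt\delta$. The constant grows polynomially because each momentum derivative of the amplitude produces at most one factor $|x-x'|$. For $\delta=0$ there is a single band, and only $j=1,4$ occur.

### 2. Fluctuations of the number of crossings

From (14) we have $\|Q\|\le1$, $\|Q_0\|\le1$, and $\|Q\|_1\le K\tau$. Since $n$ is real and symmetric, ${\rm Tr}\,n{\cal J}=0$. Together with (B1) this gives

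$$
{\rm Tr}\,nQ=O(\nu d),\qquad {\rm Tr}\,n[Q,P_r]={\rm Tr}\,Q[P_r,n]=O(\nu). \tag{B4}
$$

We next show that

$$
{\rm Tr}\,nQ\bar nQ=\Gamma\tau+O(\nu\sqrt\tau). \tag{B5}
$$

Replacing $Q$ by $Q_0$ changes the left side by at most $2\nu d$. Label the sites $l-1$ and $l$ by $0$ and $1$. For functions $f,g$ of $h$ we have ${\rm Tr}\,f{\cal J}g{\cal J}=t'^2(f_{00}g_{11}+f_{11}g_{00}-2f_{01}g_{01})$. With (B2) it follows that

$$
{\rm Tr}\,nQ_0\bar nQ_0=\int d\epsilon\,\Phi(\epsilon)\,\frac{4\sin^2(\epsilon\tau/2)}{\epsilon^2},
$$

$$
\Phi(\epsilon)=\frac1{2\pi^2}\int dE\;n(E)\,\bar n(E+\epsilon)\left[1+\frac{1-\cos(\theta-\theta')}{\sin\theta\sin\theta'}\right].
$$

Here $\theta'=\theta(E+\epsilon)$, and both energies lie in the bands.

For small $\epsilon$ they lie in the same band. There $\cos\theta$ is smooth, so $|\theta-\theta'|\le K|\epsilon|^{1/2}$. Also, $\sin\theta$ is at least a constant times the square root of the distance to the nearest edge. The second term in the bracket thus contributes $O(\nu|\epsilon|\ln(1/|\epsilon|))$, and $\Phi(\epsilon)=\Gamma/(2\pi)+O(\nu|\epsilon|^{1/2})$.

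Furthermore $\Phi\ge0$ and $\int\Phi\,d\epsilon={\rm Tr}\,n{\cal J}\bar n{\cal J}\le K\nu$. Since $\int d\epsilon\,4\sin^2(\epsilon\tau/2)/\epsilon^2=2\pi\tau$, eq. (B5) follows.

### 3. Gaussian bound for all counting phases

Let $M=1+n^{1/2}Yn^{1/2}$ and $\Delta(\lambda)=\det M=\det(1+Yn)$. The unitarity of $1+Y$ means $Y+Y^+=-Y^+Y$. Hence

$$
M^+M=1-{\cal X}^+{\cal X},\qquad{\cal X}=\bar n^{1/2}Yn^{1/2}.
$$

By (11),

$$
\|{\cal X}\|_2^2\ge 4\nu e^{-\beta W}(1-\nu_0)\sin^2(\lambda/2)\,\|Q\|_2^2 .
$$

By (B5), $\nu\|Q\|_2^2\ge{\rm Tr}\,nQ\bar nQ\ge\Gamma\tau/2$. Therefore $\|{\cal X}\|_2^2\ge2c\nu\tau\lambda^2$ for $|\lambda|\le\pi$.

The singular values of $M$ are $\sqrt{1-x_i}\le e^{-x_i/2}$, where $x_i\in[0,1]$ are the eigenvalues of ${\cal X}^+{\cal X}$. This bounds $|\Delta|$.

The $2\times2$ matrix in (12) has the entries $\langle n^{-1/2}\bar n\phi_i|M^{-1}|n^{1/2}(1+Y)\psi_j\rangle$. Its determinant is bounded by $e^{\beta W}$ times the inverse product of the two smallest singular values of $M$. Thus $|G|$ is at most $e^{\beta W}$ times the product of the remaining singular values. The bound extends to the zeros of $\Delta$ by continuity. We conclude that

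$$
|\Delta(\lambda)|+|G(\lambda)|\le K\,e^{-c\nu\tau\lambda^2},\qquad|\lambda|\le\pi. \tag{B6}
$$

### 4. Expansion for $\nu|\lambda|\le1/2$

In this range $\|Yn\|\le1/2$. Since $P_r$ and $Q+P_r$ are projectors, (11) can be written exactly as

$$
Y=i\sin\lambda\;Q-(1-\cos\lambda)\big(Q^2-[Q,P_r]\big).
$$

The series for the logarithm gives

$$
\ln\Delta=i\sin\lambda\,{\rm Tr}\,nQ-(1-\cos\lambda)\big({\rm Tr}\,nQ\bar nQ-{\rm Tr}\,n[Q,P_r]\big)+O(\nu^2|\lambda|^3\tau).
$$

We insert (B4) and (B5), and use $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$ together with (B6). The term $\nu^2|\lambda|^3\tau=\nu|\lambda|\cdot\nu\tau\lambda^2$ is absorbed by decreasing $c$. The result is

$$
\big|\Delta-e^{-\Gamma\tau(1-\cos\lambda)}\big|\le K_d\,\nu\big(|\lambda|+\lambda^2\sqrt\tau\big)e^{-c\nu\tau\lambda^2}. \tag{B7}
$$

For the second factor in (12) we use the identity

$$
\bar n(1+Yn)^{-1}(1+Y)=\bar n+\bar nY\bar n-\bar nYn(1+Yn)^{-1}Y\bar n .
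$$

The last term has norm $O(\nu\lambda^2)$. In $\bar nY\bar n=Y-nY-Yn+nYn$, the first term drops out by (A1). In the other three we replace $Y$ by $i\lambda Q$, with an error $O(\nu\lambda^2)$.

Let $f,g\in\{1,n\}$, not both equal to $1$. Then

$$
\langle\phi_i|fQg|\psi_j\rangle=\big(fP_l\,e^{-ih\tau}g-fe^{-ih\tau}P_r\,g\big)_{l+i-1,\,r+j-1}=O(K_d\,\nu\tau^{-1/2})
$$

by (B1) and (B3). The $2\times2$ matrix in (12) is therefore

$$
{\cal G}_{ij}+O\big(K_d\,\nu(|\lambda|\tau^{-1/2}+\lambda^2)\big),\qquad 
{\cal G}_{ij}=(\bar ne^{-ih\tau})_{l+i-1,\,r+j-1}=O(K_d\tau^{-1/2}).
$$

Combining this with (B6) and (B7), we obtain

$$
\big|G(\lambda)-e^{-\Gamma\tau(1-\cos\lambda)}\det{\cal G}\big|\le K_d\Big[\frac{\nu|\lambda|}{\tau}+\frac{\nu\lambda^2}{\sqrt\tau}+\nu^2\lambda^4\Big]e^{-c\nu\tau\lambda^2}.
$$

For $\nu|\lambda|>1/2$ we have $\nu\tau\lambda^2>\tau/4$, and both terms on the left are exponentially small in $\tau$ by (B6).

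We now integrate over $\lambda$. The first and third terms in the bracket give $O(\tau^{-2})$, and the second gives $O(\nu\tau^{-1/2}(1+\nu\tau)^{-3/2})$. Thus

$$
G_m=e^{-\Gamma\tau}I_m(\Gamma\tau)\det{\cal G}+O\Big(K_d\big[\tau^{-2}+\nu\tau^{-1/2}(1+\nu\tau)^{-3/2}\big]\Big). \tag{B8}
$$

### 5. Summation

Equation (B3) and the Cauchy-Binet formula give

$$
\det{\cal G}=\sum_{j<k}\frac{\kappa_j\kappa_k\,\bar n_j\bar n_k}{4\pi(1-\delta^2)\tau}\,e^{-i(E_j+E_k)\tau+i[(-1)^j+(-1)^k]\pi/4}\ \Xi_{jk}(l)\,\Xi_{jk}(r)+O(K_d\tau^{-2}),
$$

where $\Xi_{jk}(l)=\chi_j(l)\chi_k(l+1)-\chi_k(l)\chi_j(l+1)$. Explicitly,

$$
\Xi_{14}=-2(-1)^l,\qquad\Xi_{23}=-2,\qquad\Xi_{12}=\Xi_{34}=-2\sin\frac{\pi l}2,\qquad\Xi_{13}=\Xi_{24}=-2\cos\frac{\pi l}2 .
$$

We insert this and (B8) into (10). The even function

$$
\sum_m(-1)^m\alpha_m(w_C)\,\alpha_{l-r-m}(w_S)\,e^{-y}I_m(y)
$$

of $l-r$ has the Fourier transform $\Lambda_q(y)$. We multiply it by $\gamma_l\Xi_{jk}(l)\,\gamma_r\Xi_{jk}(r)$, sum over $l$, and average over $r$:

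| pair $(jk)$ | $E_j+E_k$ | result |
|---|---|---|
| $(14)$ | $0$ | $4(b_0^2\Lambda_\pi+b_1^2\Lambda_0)$ |
| $(23)$ | $0$ | $4(b_0^2\Lambda_0+b_1^2\Lambda_\pi)$ |
| $(12)$, $(34)$ | $-\Omega_+$, $\Omega_+$ | $2(b_0-b_1)^2\Lambda_{\pi/2}$ |
| $(13)$, $(24)$ | $-\Omega_-$, $\Omega_-$ | $2(b_0+b_1)^2\Lambda_{\pi/2}$ |

The polynomial factors $K_d$ are summable against the exponential weights. This proves (15)–(17).

## Appendix C: Convergence for correlated spins

We fix $\tau$ and a positive carrier density, and allow $\beta=\infty$. Let $l>r$, $d=l-r$, and $\Pi=P_l-P_r$. From (11) and (14),

$$
1+Y=e^{i\lambda\Pi}+(e^{i\lambda}-1)\,Q_0\,e^{-i\lambda P_r}.
$$

By (13), $G(\lambda)$ is entire and periodic, so we may shift the contour in (9) from $\lambda$ to $\lambda+i/2$. Each determinant in (13) then has the form $\det(1+z\,\Pi n\Pi+Z)$, with $z=e^{i\lambda-1/2}-1$. The operator $Z$ equals $z\,\Pi n(1-\Pi)$ up to terms whose trace norm is bounded independently of $d$.

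The rows of $n$ are square summable and $n$ is periodic. Hence

$$
\|\Pi n(1-\Pi)\|_1\le\sqrt d\,\|\Pi n(1-\Pi)\|_2=o(d).
$$

Put $N=1-(1-e^{-1/2})\Pi n\Pi$, which obeys $N\ge e^{-1/2}$. The operator $N^{-1}(1+z\,\Pi n\Pi)$ is a contraction. Hadamard's inequality, applied in the singular basis of $N^{-1}Z$, gives

$$
|\det(1+z\,\Pi n\Pi+Z)|\le\det N\;e^{\|N^{-1}Z\|_1}\le\exp\big[-(1-e^{-1/2})\,{\rm Tr}\,\Pi n+o(d)\big].
$$

Since ${\rm Tr}\,\Pi n$ is $d$ times the carrier density, $|G_m|\le Ke^{|m|/2-cd}$, with constants that depend on $\tau$ and on the state. For $l<r$ we shift the contour in the opposite direction. Because $\alpha_m\le2^{1-|m|}$ and $1/2<\ln2$, the double sum in (10) converges exponentially for any bounded spin factor.
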